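\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture}{Conjecture}

\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\disk}{\mathbb{D}}
\newcommand{\RePt}{\mathrm{Re}\,}
\newcommand{\ImPt}{\mathrm{Im}\,}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\DD}{\mathcal{D}}

\begin{document}

\title[Norm of the Bergman projection]{Two-sided norm estimates for the Bergman projection and a disproof of Liu's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu conjectured that the Bergman projection of the unit disk has $L^p$ norm $\Gamma(2/p)\Gamma(2/q)$, where $1/p+1/q=1$. Liu, Per\"al\"a and Zhou extended the conjecture to the weights $(1-|z|^2)^\alpha$. We disprove both statements. The norm exceeds the conjectured value when $p\neq2$ is close to $2$ and $\alpha$ is close or equal to $0$. It also does so for every $p\ne 2$ once $\alpha$ is close enough to $-1$, and it does not tend to the norm of the Riesz projection as $\alpha\to-1$. In the other direction, we show that the unweighted norm is $p/2+O(1)$ as $p\to\infty$, so that Liu's formula is correct up to a bounded additive error.
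\end{abstract}

\maketitle

\section{Introduction}

\noindent Throughout, $\disk$ is the unit disk, $dA=\pi^{-1}dxdy$, and
\[
dA_\alpha(z)=(1+\alpha)(1-|z|^2)^\alpha dA(z),\qquad \alpha>-1.
\]
The analytic functions form a closed subspace of $L^2(\disk,dA_\alpha)$. The orthogonal projection onto it is the weighted Bergman projection
\[
P_\alpha f(z)=\int_\disk\frac{f(w)}{(1-z\bar w)^{2+\alpha}}\,dA_\alpha(w).
\]
For $1<p<\infty$ we put $q=p/(p-1)$ and write $\|P_\alpha\|_{p,\alpha}$ for the norm of $P_\alpha$ on $L^p(\disk,dA_\alpha)$. The index $\alpha$ is dropped when it is $0$. By duality, $\|P_\alpha\|_{p,\alpha}=\|P_\alpha\|_{q,\alpha}$.

Liu, Per\"al\"a and Zhou \cite{LPZ} proved that
\begin{equation}\label{eqn:LPZ}
C_{p,\alpha}:=\frac{\Gamma(\frac{2+\alpha}{p})\Gamma(\frac{2+\alpha}{q})}{\Gamma^2(\frac{2+\alpha}{2})}
~\le~\|P_\alpha\|_{p,\alpha}~\le~(1+\alpha)\frac{\Gamma(\frac{1+\alpha}{p})\Gamma(\frac{1+\alpha}{q})}{\Gamma^2(\frac{2+\alpha}{2})}.
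\end{equation}
We show that the lower bound is not optimal, and we find the true growth of the unweighted norm.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(i)] For $2<p<\infty$,
\[
\frac p2-1<\|P\|_p<\frac p2+q+\frac13.
\]
\item[(ii)] There is $\delta>0$ such that, for $|\alpha|<\delta$ and $|p-2|<\delta$,
\[
\|P_\alpha\|_{p,\alpha}\ge C_{p,\alpha}+\delta(p-2)^2.
\]
In particular, $\|P\|_p>\Gamma(2/p)\Gamma(2/q)$ for $0<|p-2|<\delta$.
\item[(iii)] For every $1<p<\infty$ with $p\neq 2$,
\[
\liminf_{\alpha\to-1}\|P_\alpha\|_{p,\alpha}>\csc(\pi/p)=\lim_{\alpha\to-1}C_{p,\alpha}.
\]
\end{enumerate}
\end{theorem}

That these norms are finite was shown by Zaharjuta and Judovi\v c \cite{ZJ} for $\alpha=0$, and by Forelli and Rudin \cite{FR} in general. Their order of growth in $p$ was found by Zhu \cite{Zhu}, and explicit constants were given by Dostani\'c \cite{Dos}. The case $\alpha=0$ of the lower bound in \eqref{eqn:LPZ} is due to Liu \cite{Liu}. The following was proposed in \cite{Liu} for $\alpha=0$ and in \cite{LPZ} for all $\alpha$; see \cite{Liu2} for versions in several variables.

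\begin{conjecture}[Liu; Liu, Per\"al\"a and Zhou]
$\|P_\alpha\|_{p,\alpha}=C_{p,\alpha}$ for $1<p<\infty$ and $\alpha>-1$.
\end{conjecture}

Part (ii) disproves the conjecture, including Liu's original case. The main evidence offered for it in \cite{LPZ} was that $C_{p,\alpha}$ tends, as $\alpha\to-1$, to $\csc(\pi/p)$, which is the norm of the Riesz projection by a theorem of Hollenbeck and Verbitsky \cite{HV}. Part (iii) shows that $\|P_\alpha\|_{p,\alpha}$ does not have this limit, so the conjecture fails for every $p\neq2$ with a suitable weight.

As for upper bounds, \eqref{eqn:LPZ} gives $\|P\|_p\le\pi\csc(\pi/p)$. The recent proof of Iwaniec's conjecture on the Beurling--Ahlfors transform $S$ by Agazzi et al.\ \cite{Ag} gives $\|P\|_p\le\max(p,q)-1$. Indeed, for $f$ supported in $\disk$ and $|z|>1$ one has $|Sf(z)|=|z|^{-2}|P\bar f(1/\bar z)|$, whence $\|P\|_p\le\|S\|_p$ for $p\le2$. Both bounds are asymptotic to $p$, and part (i) gains the optimal factor $2$. Since
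\begin{equation}\label{eqn:easy}
C_{p,0}=\frac{\pi(1-2/p)}{\sin(2\pi/p)}>\frac p2-1\qquad(p>2),
\end{equation}
the left inequality in (i) is contained in \eqref{eqn:LPZ}, and the right one shows that $0\le\|P\|_p-\Gamma(2/p)\Gamma(2/q)<10/3$ for all $p$.

For the upper estimate we dualize on each circle and control the gradient of a Poisson integral by its Laplacian energy. This is an $L^p$ version of an idea that Hedenmalm \cite{Hed} used for projections of bounded functions. Estimates of $Pf$ circle by circle also appear in \cite{Fer}. For (ii) we start from the power function that produces $C_{p,\alpha}$ and multiply it by a large, rapidly oscillating factor that lives in a thin boundary layer. This is in the spirit of the ``quasiconvexity at the boundary'' of Ball and Marsden \cite{BM}. The gain is given by a series that can be estimated by hand. For (iii) we show that the limit $\alpha\to-1$ dominates a two-scale operator whose norm is larger than that of the Riesz projection. Widely separated frequencies are treated there as independent variables, a device familiar from \cite{Bou}.

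\section{Preliminaries}

\noindent We write $\psi=\Gamma'/\Gamma$, $\gamma$ for Euler's constant, and $(a)_m=\Gamma(a+m)/\Gamma(a)$. As $\epsilon\to0$,
\begin{equation}\label{eqn:psi}
\psi(1+\epsilon)-\psi(1-\epsilon)=\frac{\pi^2}{3}\epsilon+O(\epsilon^3),\qquad
\psi(1+\epsilon)+\psi(1-\epsilon)=-2\gamma+O(\epsilon^2).
\end{equation}
With $\beta=(2+\alpha)/2$ and $k=1-2/p$, we have, locally uniformly in $\alpha$,
\begin{equation}\label{eqn:Cexp}
C_{p,\alpha}=\frac{\Gamma(\beta-\beta k)\Gamma(\beta+\beta k)}{\Gamma^2(\beta)}=1+\beta^2\psi'(\beta)k^2+O(k^4)\qquad (k\to0).
\end{equation}
If $\nu$ is the probability measure on $(0,1)$ proportional to $s^{a-1}(1-s)^{b-1}ds$, then
\begin{equation}\label{eqn:beta}
\int s^m d\nu=\frac{(a)_m}{(a+b)_m},\qquad\int\log\frac1{1-s}\,d\nu=\psi(a+b)-\psi(b).
\end{equation}
The circle $\TT$ always carries normalized arc length, and $\partial,\bar\partial$ are the Wirtinger derivatives.

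The lower estimates will be proved on the upper half-plane $\HH$, with the measure $dm_\alpha=(1+\alpha)y^\alpha dxdy$. The orthogonal projection of $L^2(m_\alpha)$ onto its analytic functions is
\[
\Pi_\alpha f(z)=\frac{2^\alpha}{\pi}\int_\HH\frac{f(w)\,dm_\alpha(w)}{(-i(z-\bar w))^{2+\alpha}}.
\]
Let $\hat f(\xi,y)=\int f(x+iy)e^{-ix\xi}dx$ and $\mathcal Lf(\xi)=\int_0^\infty\hat f(\xi,y)e^{-\xi y}(1+\alpha)y^\alpha dy$. The Paley--Wiener description of $\Pi_\alpha$ reads
\begin{equation}\label{eqn:PW}
\langle\Pi_\alpha f,g\rangle=\frac1{2\pi}\int_0^\infty\frac{(2\xi)^{1+\alpha}}{\Gamma(2+\alpha)}\,\mathcal Lf(\xi)\overline{\mathcal Lg(\xi)}\,d\xi.
\end{equation}

\begin{lemma}\label{lem:transfer}
If $f\in L^2(m_\alpha)\cap L^p(m_\alpha)$, then $\|\Pi_\alpha f\|_{L^p(m_\alpha)}\le\|P_\alpha\|_{p,\alpha}\|f\|_{L^p(m_\alpha)}$.
\end{lemma}

\begin{proof}
Let $f,g\in C_c(\HH)$. For small $\epsilon>0$, the map $z\mapsto1+i\epsilon z$ carries them to functions $\tilde f,\tilde g$ supported in $\disk$. Note that
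\[
1-(1+i\epsilon z)\overline{(1+i\epsilon w)}=-i\epsilon(z-\bar w)-\epsilon^2z\bar w.
\]
Divide the inequality $|\langle P_\alpha\tilde f,\tilde g\rangle|\le\|P_\alpha\|_{p,\alpha}\|\tilde f\|_p\|\tilde g\|_q$ by $2^\alpha\epsilon^{2+\alpha}/\pi$ and let $\epsilon\to0$. The result is $|\langle\Pi_\alpha f,g\rangle|\le\|P_\alpha\|_{p,\alpha}\|f\|_p\|g\|_q$. Duality and density finish the proof.
\end{proof}

\section{The proof of Theorem \ref{thm:main}: the upper estimate}

\noindent Here $p>2$, so that $1<q<2$. For a function $h$ on $\TT$ and $s>0$, let
\[
T_sh(x)=\sum_{n\ge1}2ne^{-ns}\hat h(n)e^{inx}.
\]
This operator is symmetric. Its convolution kernel has modulus $2e^{-s}|1-e^{-s+ix}|^{-2}$, so
\begin{equation}\label{eqn:trivial}
\|T_sh\|_p\le\frac{2e^{-s}}{1-e^{-2s}}\|h\|_p.
\end{equation}

\begin{lemma}\label{lem:poisson}
If $\|h\|_q=1$, $0<\sigma\le q-1$ and $y>0$, then
\[
y^\sigma\int_y^\infty\|T_sh\|_q^q\,s^{q-1-\sigma}ds\le\frac12\Big(\frac{q}{q-1}\Big)^{q/2}\sigma^{q/2-1}.
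\]
\end{lemma}

\begin{proof}
Let $H(x+is)=\sum_n\hat h(n)e^{-|n|s+inx}$ be the Poisson integral of $h$, so that $|T_sh|=2|\partial H|$. Put $\rho=(|H|^2+\epsilon^2)^{1/2}$. At a given point, multiply $H$ by a unimodular constant to make it nonnegative there, and write $H=H_1+iH_2$. At that point,
\begin{align*}
\Delta\rho^q&\ge q\rho^{q-2}\big\{(q-1)|\nabla H_1|^2+|\nabla H_2|^2\big\}\\
&\ge(q-1)\rho^{q-2}\big(|\nabla H_1|+|\nabla H_2|\big)^2\ge(q-1)\rho^{q-2}|T_sh|^2.
\end{align*}
Let $M(s)$ be the mean of $\rho^q(\cdot+is)$. Integrating in $x$ and using H\"older's inequality, we get
\[
\|T_sh\|_q^q\le(q-1)^{-q/2}M''(s)^{q/2}M(s)^{1-q/2}.
\]
Set $X=s^{1-\sigma}M''$ and $Y=\sigma(1-\sigma)s^{-1-\sigma}M$. We have
\[
X^{q/2}Y^{1-q/2}\le(q/2)^{q/2}(1-q/2)^{1-q/2}(X+Y)
\]
and $1-\sigma\ge2-q$. Therefore
\[
\|T_sh\|_q^q\,s^{q-1-\sigma}\le\frac12\Big(\frac{q}{q-1}\Big)^{q/2}\sigma^{q/2-1}(X+Y).
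\]
The function $M$ is convex and bounded by $(1+\epsilon)^q$, hence nonincreasing. Moreover, $X+Y$ is the derivative of the nonpositive function $s^{1-\sigma}M'-(1-\sigma)s^{-\sigma}M$. Thus
\[
y^\sigma\int_y^\infty(X+Y)\,ds\le M(y)-yM'(y)\le M(0^+)\le(1+\epsilon)^q,
\]
where the middle step is convexity. Now let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Let $f$ be continuous with compact support in $\disk$, and write $f_v(x)=e^{ix}f(e^{-v+ix})$. Then $\|f\|_p^p=\int_0^\infty\|f_v\|_p^p\,2e^{-2v}dv$. Expanding the Bergman kernel gives
\[
(Pf)_y=\int_0^\infty e^{y-v}\,T_{y+v}f_v\,dv=:U_y+W_y,
\]
where $U_y$ is the integral over $v<y$ and $W_y$ the integral over $v>y$. By \eqref{eqn:trivial},
\[
\|U_y\|_p\le\frac1{1-e^{-2y}}\int_0^y\|f_v\|_p\,2e^{-2v}dv.
\]
Hardy's inequality in the variable $1-e^{-2y}$ shows that $U$ contributes at most $q\|f\|_p$ to $\|Pf\|_p$.

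To estimate $W$, put $a(v)=e^{-2v/p}\|f_v\|_p$. For fixed $y$, choose $h$ with $\|h\|_q=1$ and $\langle W_y,h\rangle=\|W_y\|_p$. Since $e^{y-v}e^{-2y/p}\le e^{-2v/p}$ for $v>y$,
\[
e^{-2y/p}\|W_y\|_p\le\int_y^\infty a(v)\|T_{y+v}h\|_q\,dv.
\]
Let $\kappa=2/p$, $\sigma=(1-\kappa)(q-1)$ and $K(y,v)=\kappa y^{\kappa-1}v^{-\kappa}$. Then
\[
K(y,v)^{1-q}\le\kappa^{1-q}y^\sigma(y+v)^{q-1-\sigma}.
\]
Using Lemma \ref{lem:poisson}, together with $q/(q-1)=p$ and $q(1-\kappa)=2-q$, we find
\[
\int_y^\infty\|T_{y+v}h\|_q^q\,K(y,v)^{1-q}dv\le\Big(\frac p2\Big)^q(2-q)^{q/2-1}=:A^q.
\]
H\"older's inequality now gives $e^{-2y}\|W_y\|_p^p\le A^p\int_y^\infty a(v)^pK(y,v)\,dv$. As $\int_0^vK(y,v)\,dy=1$, the contribution of $W$ is at most $A\|f\|_p$. Finally,
\[
A=\frac p2\Big(1+\frac1{p-2}\Big)^{\frac{p-2}{2p}}\le\frac p2\,e^{1/(2p)}\le\frac p2+e^{1/4}-1<\frac p2+\frac13.
\]
Together with \eqref{eqn:LPZ} and \eqref{eqn:easy}, this proves (i).
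\end{proof}

\section{The proof of Theorem \ref{thm:main}: the lower estimate near $p=2$}

\noindent Let $\Phi$ be analytic and zero-free in $\disk$, with $\Phi(0)=1$. Write
\[
\Phi=1+\sum_{n\ge1}a_n\zeta^n,\qquad L=\log\Phi=\sum_{n\ge1}l_n\zeta^n,\qquad\Phi L=\sum_{n\ge1}A_n\zeta^n.
\]
Whenever the series converge, put
\begin{gather}
B_n=\sum_{m\ge1}\frac n{n+m}\,a_{n+m}\bar l_m,\notag\\
\DD(\Phi)=\sum_{n\ge1}\frac1n\Big\{|A_n|^2-|B_n|^2-\frac{\pi^2}3|a_n|^2-2\pi\ImPt(a_n\bar l_n)\Big\}.\label{eqn:D}
\end{gather}
Part (ii) rests on the following fact, whose proof we postpone to the end of the section.

\begin{proposition}\label{prop:cell}
There is a function $\Phi$, analytic and zero-free in a neighborhood of $\overline\disk$, with $\Phi(0)=1$ and $\DD(\Phi)>0$.
\end{proposition}

We first turn $\Phi$ into a test function on the half-plane.

\begin{lemma}\label{lem:pair}
There are $\phi\in C_c^\infty(\HH)$ and a zero-free analytic function $F$ on $\HH$, with $|F(z)|$ comparable to $|z|^{-1}\exp(-b\log^2|z|)$ for some $b>0$, such that
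\[
J(F,\phi):=\int_\HH\Big\{2\RePt\big(F\log|F|^2\,\overline{\partial\phi}\big)-|\partial\phi|^2-\frac{\pi^2}3|F|^2\Big\}dxdy>0.
\]
\end{lemma}

\begin{proof}
Take $\Phi$ from Proposition \ref{prop:cell}, and regard $\Phi$ and $L$ as functions of $w=x+iy$ through $\zeta=e^{iw}$. For $T>0$ consider the cylinder
\[
\Sigma_T=\{w:\ x\in\RR/2\pi\mathbb Z,\ 0<y<\pi T\}
\]
with the measure $\pi^{-1}dxdy$. The space $\mathcal A_T$ of analytic functions in $L^2(\Sigma_T)$ has the orthogonal basis $e_n=e^{inw}$, $n\in\mathbb Z$. Let
\[
\omega=i\Big(\frac{2y}T-\pi\Big),\qquad X=\Phi(\bar L+\omega),\qquad Y=X-\omega=\Phi\bar L+(\Phi-1)\omega.
\]
We have $\omega\perp\mathcal A_T$ and $\|\omega\|^2=\frac{\pi^2}3\|1\|^2$. Also, $\Phi-1$ is orthogonal to all functions of $y$ alone. Hence
\begin{equation}\label{eqn:cyl}
\dist^2(X,\mathcal A_T)-\frac{\pi^2}3\|\Phi\|^2=\dist^2(Y,\mathcal A_T)+2\RePt\langle\Phi\bar L,\omega\rangle-\frac{\pi^2}3\|\Phi-1\|^2.
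\end{equation}

We claim that this tends to $\DD(\Phi)$ as $T\to\infty$. Extend all functions by zero to $\Sigma_\infty$, where $\|e_n\|^2=1/n$ for $n\ge1$. The last two terms of \eqref{eqn:cyl} tend to
\[
-2\pi\sum\frac{\ImPt(a_n\bar l_n)}n\qquad\text{and}\qquad-\frac{\pi^2}3\sum\frac{|a_n|^2}n.
\]
Since $|Y|=O(e^{-y})$ uniformly in $T$, we have $Y\to\Phi\bar L-i\pi(\Phi-1)$ in $L^2(\Sigma_\infty)$. The normalized $e_n$ converge in norm if $n\ge1$, and weakly to zero if $n\le0$. Each $e_n$ interacts only with the $n$th Fourier mode in $x$. So, by dominated convergence over the modes, $\dist^2(Y,\mathcal A_T)$ tends to the squared distance in $L^2(\Sigma_\infty)$ from $\Phi\bar L$ to the span of $\{e_n\}_{n\ge1}$. There $\|\Phi\bar L\|=\|\Phi L\|$ and $\langle\Phi\bar L,e_n\rangle=B_n/n$, so this squared distance is $\sum(|A_n|^2-|B_n|^2)/n$. The claim follows.

Fix $T$ for which \eqref{eqn:cyl} is positive. By Weyl's lemma, the functions $\partial\chi$ with $\chi\in C_c^\infty(\Sigma_T)$ are dense in $\mathcal A_T^\perp$. We may therefore choose $\chi$ with
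\begin{equation}\label{eqn:chi}
\int_{\Sigma_T}\Big\{-2\RePt(\bar\chi\,\bar\partial X)-|\partial\chi|^2-\frac{\pi^2}3|\Phi|^2\Big\}dxdy>0.
\end{equation}
Lift everything to the strip $0<y<\pi T$, which $z=e^{w/T}$ maps onto $\HH$. For $\eta>0$ put
\[
g(w)=e^{-\eta^2w^2},\qquad F(z)=z^{-1}g(w)\Phi(e^{iw}),\qquad\phi(z)=T^{-1}g(w)\chi(w).
\]
Then $F$ has the stated size. Since $\bar\partial\omega=-1/T$, in the variable $w$ we have
\[
\bar\partial\big(g\Phi\log|F|^2\big)=g\,(\bar\partial X-2\eta^2\bar w\Phi).
\]
A change of variables and an integration by parts give
\begin{multline*}
T^2J(F,\phi)=\int_{0<y<\pi T}|g|^2\Big\{-2\RePt\big[\bar\chi(\bar\partial X-2\eta^2\bar w\Phi)\big]\\
-|\partial\chi-2\eta^2w\chi|^2-\frac{\pi^2}3|\Phi|^2\Big\}dxdy.
\end{multline*}
As $\eta\to0$, the terms containing $\eta^2w$ or $\eta^2\bar w$ contribute $O(1)$. The remaining terms in braces are periodic in $x$, so by \eqref{eqn:chi} their contribution is asymptotic to a positive multiple of $1/\eta$. Thus $J(F,\phi)>0$ for small $\eta$. This remains true after multiplying $\phi$ by a sufficiently wide cutoff in $\RePt w$, which makes its support compact.
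\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Fix $F$ and $\phi$ as in Lemma \ref{lem:pair}. Write $p=2+2t$, and let
\[
u=y^{-\alpha}\partial\phi,\qquad f=F-tu.
\]
Integration by parts shows that $u$ is orthogonal in $L^2(m_\alpha)$ to the analytic functions. Hence $\Pi_\alpha f=F$. On the support of $\phi$, the function $|F|$ is bounded above and away from zero. Taylor's formula, with $|F|^{p-2}=1+t\log|F|^2+O(t^2)$ and $\int F\bar u\,dm_\alpha=0$, gives
\[
\int_\HH\big(|F|^p-|f|^p\big)dm_\alpha=t^2\int_\HH\big\{2\RePt(F\log|F|^2\,\bar u)-|u|^2\big\}dm_\alpha+O(|t|^3),
\]
uniformly for $|\alpha|\le1/2$. Let $\mathcal E(\alpha)$ be the integral on the right divided by $\int|F|^2dm_\alpha$. By Lemma \ref{lem:transfer} and \eqref{eqn:Cexp}, in which $k=t+O(t^2)$,
\[
\|P_\alpha\|_{p,\alpha}-C_{p,\alpha}\ge\frac{\|F\|_{L^p(m_\alpha)}}{\|f\|_{L^p(m_\alpha)}}-C_{p,\alpha}=\Big\{\frac{\mathcal E(\alpha)}2-\beta^2\psi'(\beta)\Big\}t^2+O(|t|^3).
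\]
The expression in braces is continuous in $\alpha$. At $\alpha=0$ it equals $\mathcal E(0)/2-\pi^2/6$, which is positive because $J(F,\phi)>0$.
\end{proof}

It remains to prove Proposition \ref{prop:cell}. Let $\mu=e^{i\pi/3}$, so that $1-\mu=\bar\mu=-\mu^2$, and define
\[
\Phi_\epsilon(\zeta)=\frac{1-\mu\zeta}{(1-\zeta)^{1-\epsilon}},\qquad0\le\epsilon\le\frac14.
\]
The series \eqref{eqn:D} diverges for $\Phi_0$, but it has a finite limit as $\epsilon\to0^+$.

\begin{lemma}\label{lem:limit}
For $\epsilon>0$ the series $\DD(\Phi_\epsilon)$ converges, and it is the limit of $\DD(\Phi_\epsilon(r\,\cdot))$ as $r\to1^-$. Moreover,
\[
\lim_{\epsilon\to0^+}\DD(\Phi_\epsilon)=S_1+S_2-\frac{\pi^2}3,
\]
where
\[
S_1=-2\pi\sum_{n\ge1}\frac{\ImPt(a_n\bar l_n)}n,\qquad S_2=\sum_{n\ge1}\frac{|A_n|^2-|B_n|^2}n
\]
are formed with the coefficients of $\Phi_0$.
\end{lemma}

\begin{proof}
All bounds below are uniform in $\epsilon\in[0,1/4]$. The coefficients of $\zeta(1-\zeta)^{\epsilon-1}$ are
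\begin{equation}\label{eqn:cn}
c_n=\frac{\Gamma(n-\epsilon)}{\Gamma(n)\Gamma(1-\epsilon)}=\frac{n^{-\epsilon}}{\Gamma(1-\epsilon)}\big(1+O(\epsilon/n)\big),\qquad n\ge1.
\end{equation}
For $\Phi_\epsilon$ we have
\[
a_n=c_{n+1}-\mu c_n=\Big(\bar\mu-\frac\epsilon n\Big)c_n,\qquad l_n=\frac{1-\epsilon-\mu^n}n.
\]
We claim that
\begin{align}
\mu A_n&=c_n\big\{(1-\epsilon)(\log n-\psi(1-\epsilon))-i\pi/3\big\}+r_n,\label{eqn:An}\\
\mu B_n&=c_n\big\{(1-\epsilon)(\log n-\psi(1+\epsilon))+i\pi/3\big\}+r_n',\label{eqn:Bn}
\end{align}
where $(r_n)$ and $(r_n')$ are bounded in $\ell^2$.

Since $\log(1-\mu)=-i\pi/3$, the difference
\[
\mu\Phi_\epsilon L-\zeta(1-\zeta)^{\epsilon-1}\big\{-(1-\epsilon)\log(1-\zeta)-i\pi/3\big\}
\]
is $O(1+|\log(1-\zeta)|)$ in $\disk$. It is therefore bounded in the Hardy space $H^2$. Differentiating $c_n$ in $\epsilon$ shows that $-\zeta(1-\zeta)^{\epsilon-1}\log(1-\zeta)$ has the coefficients $c_n\{\psi(n-\epsilon)-\psi(1-\epsilon)\}$. As $\psi(n-\epsilon)=\log n+O(1/n)$, we obtain \eqref{eqn:An}.

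Next, let $\nu$ be the measure in \eqref{eqn:beta} with $a=n-\epsilon$ and $b=1+\epsilon$. Then
\[
\frac{n\,c_{n+m}}{n+m}=c_n\frac{(n-\epsilon)_m}{(n+1)_m}=c_n\int s^md\nu.
\]
Consequently,
\[
\mu B_n=c_n\int\big\{\log(1-\bar\mu s)-(1-\epsilon)\log(1-s)\big\}d\nu+O\Big(\sum_{m\ge1}\frac1{m(m+n)}\Big).
\]
The function $\log(1-\bar\mu s)$ is Lipschitz on $[0,1]$ and equals $i\pi/3$ at $s=1$, while $\int(1-s)d\nu=O(1/n)$. So \eqref{eqn:beta} yields \eqref{eqn:Bn}, with $r_n'=O(n^{-1}\log(n+1))$.

The same computation gives $\sum_m\frac n{n+m}|a_{n+m}l_m|=O(n^{-\epsilon}\log(n+1))$, which bounds $B_n$ for all the dilates of $\Phi_\epsilon$. Dilation multiplies $a_n,l_n,A_n$ by $r^n$. The first assertion of the lemma now follows by dominated convergence.

By \eqref{eqn:An} and \eqref{eqn:Bn}, the $n$th brace in \eqref{eqn:D} equals $\Theta_n(\epsilon)+E_n(\epsilon)$, where
\begin{multline*}
\Theta_n(\epsilon)=c_n^2(1-\epsilon)^2\big\{\psi(1+\epsilon)-\psi(1-\epsilon)\big\}\\
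\times\big\{2\log n-\psi(1+\epsilon)-\psi(1-\epsilon)\big\}-\frac{\pi^2}3c_n^2
\end{multline*}
and the sequence $E_n(\epsilon)/\log(n+1)$ is bounded in $\ell^2$. Each $E_n$ is continuous in $\epsilon$, and by the Cauchy--Schwarz inequality the series $\sum E_n(\epsilon)/n$ converges uniformly. At $\epsilon=0$ we have $\Theta_n=-\pi^2/3$ and $|a_n|=1$. Hence
\[
\lim_{\epsilon\to0^+}\sum\frac{E_n(\epsilon)}n=\sum\frac{E_n(0)}n=S_1+S_2.
\]
Finally, by \eqref{eqn:cn},
\[
\Gamma^2(1-\epsilon)\sum\frac{c_n^2}n=\frac1{2\epsilon}+\gamma+O(\epsilon),\qquad
\Gamma^2(1-\epsilon)\sum\frac{c_n^2\log n}n=\frac1{4\epsilon^2}+O(1).
\]
Combining these with \eqref{eqn:psi}, we get
\[
\Gamma^2(1-\epsilon)\sum\frac{\Theta_n(\epsilon)}n=\frac{\pi^2}3\big\{(1-\epsilon)^2-1\big\}\Big(\frac1{2\epsilon}+\gamma\Big)+O(\epsilon),
\]
which tends to $-\pi^2/3$.
\end{proof}

\begin{lemma}\label{lem:numbers}
We have $S_1>4.259$ and $S_2>-0.943$.
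\end{lemma}

\begin{proof}
For $\Phi_0$ we have $a_n=\bar\mu$ and $l_n=(1-\mu^n)/n$. Thus
\[
S_1=2\pi\sum_{n\ge1}\frac{\sin\frac\pi3-\sin\frac{(n+1)\pi}3}{n^2}=\pi\sqrt3\sum_{n\ge1}\frac{d_n}{n^2},
\]
where $d_n$ repeats the values $0,1,2,2,1,0$ with period $6$. The terms of the last sum with $n\le12$ add up to more than $0.7058$. By convexity, the others add up to at least
\[
\sum_{j\ge2}\frac6{(6j+7/2)^2}\ge\frac16\Big\{\frac{12}{31}+\frac12\Big(\frac{12}{31}\Big)^2\Big\}>0.0770.
\]
So $S_1>0.7828\,\pi\sqrt3>4.259$.

For $S_2$, let $H_n=\sum_{m\le n}1/m$ and
\[
R_n=\int_0^1\frac{\mu s^n}{1-\mu s}\,ds,\qquad\text{so that}\qquad R_0=\frac{i\pi}3,\quad R_n=\bar\mu R_{n-1}-\frac1n.
\]
From the definitions,
\begin{align}
\mu A_n&=\mu l_n+\sum_{m<n}l_m=H_n-\frac{i\pi}3+\mu^nR_n+\mu^2l_n,\notag\\
\overline{\mu B_n}&=n\int_0^1s^{n-1}L(s)\,ds=H_n+n\int_0^1s^{n-1}\log(1-\mu s)\,ds\label{eqn:B0}\\
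&=H_n-\frac{i\pi}3+R_n.\notag
\end{align}
Subtracting, we find
\begin{equation}\label{eqn:diff}
\mu A_n-\overline{\mu B_n}=(1-\mu^n)\Big(\frac{\mu^2}n-R_n\Big)=(1-\mu^n)\mu^2\int_0^1\frac{s^{n-1}(1-s)}{1-\mu s}\,ds.
\end{equation}
In particular, $|A_6|=|B_6|$. The first five values are as follows, the last two columns being rounded to four decimals.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|l|l|c|c}
n&\mu A_n&\overline{\mu B_n}&|A_n|^2&|B_n|^2\\ \hline
1&1&\frac{\sqrt3\pi}6-\frac\pi6i&1.0000&1.0966\\
2&\frac54-\frac{\sqrt3}4i&\frac12+\frac{\sqrt3\pi}6-\big(\frac\pi2-\frac{\sqrt3}2\big)i&1.7500&2.4761\\
3&\frac{19}{12}-\frac{5\sqrt3}{12}i&\frac74-\big(\frac{2\pi}3-\frac{3\sqrt3}4\big)i&3.0278&3.6951\\
4&\frac{23}{12}-\frac{\sqrt3}2i&\frac{35}{12}-\frac{\sqrt3\pi}6-\big(\frac\pi2-\frac{5\sqrt3}{12}\big)i&4.4236&4.7601\\
5&\frac{263}{120}-\frac{21\sqrt3}{40}i&\frac{25}8-\frac{\sqrt3\pi}6-\big(\frac\pi6+\frac{5\sqrt3}{24}\big)i&5.6303&5.7022
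\end{array}
\]
Hence the terms of $S_2$ with $n\le6$ have sum greater than $-0.781$.

For $0\le s\le1$ we have $\sqrt3/2\le|1-\mu s|\le1$ and $|\arg(1-\mu s)|\le\pi/3$. So, for $n\ge7$, \eqref{eqn:B0} and \eqref{eqn:diff} give
\[
|B_n|\le\Big(H_n^2+\frac{\pi^2}9\Big)^{1/2}\le H_n+\frac14,\qquad
\big||A_n|-|B_n|\big|\le\frac4{\sqrt3\,n(n+1)}.
\]
Euler's sums $\sum H_n/n^2=2\zeta(3)$ and $\sum H_n/(n(n+1))=\zeta(2)$ show that
\[
\sum_{n\ge1}\frac{H_n+1/4}{n^2(n+1)}=2\zeta(3)-\frac{\pi^2}8-\frac14<0.92042,
\]
and the first six terms of this series add up to more than $0.88547$. Since $|A_n|^2-|B_n|^2\ge-2|B_n|\,\big||A_n|-|B_n|\big|$, it follows that
\[
\sum_{n\ge7}\frac{|A_n|^2-|B_n|^2}n\ge-\frac8{\sqrt3}\times0.03495>-0.162.
\]
Therefore $S_2>-0.781-0.162=-0.943$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cell}]
By Lemmas \ref{lem:limit} and \ref{lem:numbers},
\[
\lim_{\epsilon\to0^+}\DD(\Phi_\epsilon)>4.259-0.943-3.290>0.
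\]
Take $\Phi(\zeta)=\Phi_\epsilon(r\zeta)$, first with $\epsilon$ small and then with $r<1$ close to $1$.
\end{proof}

\section{The proof of Theorem \ref{thm:main}: the lower estimate near $\alpha=-1$}

\noindent Let $P_+$ be the Riesz projection on $\RR$. For a function $f_2(x,\zeta)$ on $\RR\times\TT$, let $Ef_2$ be its mean in $\zeta$, and let $R_+f_2$ be its part with strictly positive frequencies in $\zeta$. Given $\tau>0$, we consider pairs $f=(f_1,f_2)$ with
\[
\|f\|_p^p=\tau\int_\RR|f_1|^p+\int_{\RR\times\TT}|f_2|^p,
\]
and the corresponding inner product. Define
\[
Q_\tau f=(h,\,h+R_+f_2),\qquad h=P_+\Big(\frac{\tau f_1+Ef_2}{1+\tau}\Big).
\]
This operator is bounded for $1<p<\infty$, by the theorem of M.~Riesz.

\begin{lemma}\label{lem:twoscale}
For every $\tau>0$, $\|Q_\tau\|_p\le\liminf_{\alpha\to-1}\|P_\alpha\|_{p,\alpha}$.
\end{lemma}

\begin{proof}
Consider the dense class of pairs for which $f_2=\sum_jf_{2,j}(x)\zeta^j$ is a finite sum, and $f_1$ and the $f_{2,j}$ have Fourier transforms in $C_c^\infty(\RR)$. Let $N=(1+\tau)^{1/(1+\alpha)}$, which tends to infinity as $\alpha\to-1$. Define
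\[
\tilde f(x+iy)=\begin{cases}f_2(x,e^{iNx}),&0<y<1/N,\\ f_1(x),&1/N\le y<1,\\0,&y\ge1.\end{cases}
\]
The measure $(1+\alpha)y^\alpha dy$ gives the first two intervals the masses $1/(1+\tau)$ and $\tau/(1+\tau)$. Averaging over the fast variable, we see that $\int|\tilde f|^pdm_\alpha\to\|f\|_p^p/(1+\tau)$.

Let $g$ be a second such pair, and apply \eqref{eqn:PW} to $\tilde f$ and $\tilde g$. The integrand is supported in finitely many intervals of fixed length around the points $jN$, $j\ge0$. The probability measure $(1+\alpha)y^\alpha dy$ on $(0,1)$ converges weakly to the point mass at $0$. Hence, for fixed $\xi>0$,
\[
\frac{(2\xi)^{1+\alpha}}{\Gamma(2+\alpha)}\to1,\qquad\mathcal L\tilde f(\xi)\to\frac{\tau\hat f_1(\xi)+\hat f_{2,0}(\xi)}{1+\tau}.
\]
Similarly, after rescaling $y$ by $N$, for $j\ge1$ and fixed real $\xi$,
\[
\frac{(2jN+2\xi)^{1+\alpha}}{\Gamma(2+\alpha)}\to1+\tau,\qquad\mathcal L\tilde f(jN+\xi)\to\frac{\hat f_{2,j}(\xi)}{1+\tau}.
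\]
By bounded convergence, $\langle\Pi_\alpha\tilde f,\tilde g\rangle\to\langle Q_\tau f,g\rangle/(1+\tau)$. Now apply Lemma \ref{lem:transfer}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
By duality we may take $p>2$. Put
\[
k=1-\frac2p\in(0,1),\qquad C=\csc\frac\pi p=\sec\frac{k\pi}2,\qquad c=\cos\frac\pi p=\sin\frac{k\pi}2.
\]
Suppose that (iii) fails. Then $\|Q_\tau\|_p\le C$ for all $\tau>0$, by Lemma \ref{lem:twoscale}.

We use damped versions of the classical near-extremals of the Riesz projection (see \cite{HV}). For $0\le\eta\le1$ and $z\in\overline\HH\setminus\{0\}$, let
\[
F_\eta(z)=(-iz)^{-1/p}e^{-\eta^2\log^2(-iz)},\qquad u_\eta=F_\eta-c\bar F_\eta,\qquad V_\eta=|F_\eta|^p-C^p|u_\eta|^p.
\]
For $\eta>0$ the function $F_\eta$ is bounded and belongs to the Hardy space $H^2(\HH)$. Let
\[
Z=Z(x,\zeta)=x+i\frac{1+\zeta}{1-\zeta}.
\]
For fixed $x$ and $\zeta\in\TT$, the point $Z$ is real and is distributed according to harmonic measure at $x+i$. In particular, $\int_{\RR\times\TT}\varphi(Z)=\int_\RR\varphi$ for integrable $\varphi$.

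Let $d$ be a bounded function on $\RR$ with compact support. For $\eta>0$, take
\[
f_1=u_\eta(x+i)+d(x),\qquad f_2=u_\eta(Z)-\tau d(x).
\]
Then $h=F_\eta(x+i)$ and $R_+f_2=F_\eta(Z)-F_\eta(x+i)$, so $Q_\tau f=(F_\eta(x+i),F_\eta(Z))$. The inequality $\|Q_\tau f\|_p^p\le C^p\|f\|_p^p$ becomes
\begin{align}
\int_\RR V_\eta(x)dx+\tau\int_\RR V_\eta(x+i)dx
&\le C^p\int_{\RR\times\TT}\big\{|u_\eta(Z)-\tau d|^p-|u_\eta(Z)|^p\big\}\label{eqn:test}\\
&\quad+\tau C^p\int_\RR\big\{|u_\eta(x+i)+d|^p-|u_\eta(x+i)|^p\big\}dx.\notag
\end{align}

We first let $\eta\to0$. The right side converges to its value at $\eta=0$ by dominated convergence, because $|u_\eta(z)|^{p-1}=O(|z|^{-1/q})$. For the left side, write $-iz=re^{i\theta}$. Then
\[
V_\eta(z)=r^{-1}e^{-p\eta^2(\log^2r-\theta^2)}\,v\Big(\frac\theta p+2\eta^2\theta\log r\Big),\qquad v(t)=1-C^p|1-ce^{2it}|^p.
\]
The function $v$ is smooth, even and periodic, with $v(\frac\pi{2p})=0$ and $v'(\frac\pi{2p})=-2pCc$. On the real axis, therefore, $V_0=0$ and
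\[
V_\eta(x)=r^{-1}e^{-p\eta^2(\log^2r-\pi^2/4)}\big\{-2\pi pCc\,\eta^2\log r+O(\eta^4\log^2r)\big\}.
\]
It follows that
\[
\int_{|x|>1}V_\eta(x)dx\to-2\pi Cc,\qquad\int_{|x|<1}V_\eta(x)dx\to2\pi Cc.
\]
Also $|\nabla V_\eta|=O(r^{-2})$ uniformly in $\eta$, so $V_\eta(x+i)-V_\eta(x)=O(x^{-2})$ for $|x|>1$. Thus the left side of \eqref{eqn:test} tends to
\[
\tau\Big\{\int_\RR V_0(x+i)dx-2\pi Cc\Big\}.
\]

Next we divide by $\tau$ and let $\tau\to0$. On the real axis, a direct calculation gives $|u_0|^{p-2}u_0=C^{1-p}(-ix)^{-1/q}$. The Poisson integral of $(-ix)^{-1/q}$ at $x+i$ is $G(x)=(1-ix)^{-1/q}$. Evaluating $u_0$ and $V_0$ at $x+i$ from now on, we obtain
\[
\int_\RR V_0\,dx-2\pi Cc\le\int_\RR\big\{-pC\RePt(d\bar G)+C^p|u_0+d|^p-C^p|u_0|^p\big\}dx.
\]
Choose $d=C^{-1}|G|^{q-2}G-u_0$ for $|x|<\ell$ and $d=0$ elsewhere, and let $\ell\to\infty$. With $1-ix=re^{i\theta}$ we have
\[
|G|^q=|F_0|^p=\frac1r,\qquad\RePt(u_0\bar G)=\frac{\cos k\theta-c\cos\theta}r,\qquad\frac{|dx|}r=\frac{|d\theta|}{\cos\theta}.
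\]
The inequality therefore becomes
\[
p\int_{-\pi/2}^{\pi/2}\frac{1-C\cos k\theta+Cc\cos\theta}{\cos\theta}\,d\theta\le2\pi Cc,
\]
or equivalently
\[
\int_{-\pi/2}^{\pi/2}\frac{\cos\frac{k\pi}2-\cos k\theta+k\sin\frac{k\pi}2\cos\theta}{\cos\theta}\,d\theta\le0.
\]
The numerator is even and vanishes at $\pi/2$. Its derivative is
\[
k\sin\theta\Big(\frac{\sin k\theta}{\sin\theta}-\sin\frac{k\pi}2\Big),
\]
which is negative on $(0,\pi/2)$ because $\sin k\theta/\sin\theta$ is strictly increasing there. So the integrand is positive, a contradiction.
\end{proof}

\section{Further remarks}

\noindent Both lower estimates were proved for $\Pi_\alpha$, so the conjectured formula fails on the half-plane as well.

Theorem \ref{thm:main} does not give the exact value of $\|P_\alpha\|_{p,\alpha}$ for any $p\neq2$, and we have not computed the constant $\delta$ or the size of the gap in (iii). It also leaves open whether $\|P_\alpha\|_{p,\alpha}=C_{p,\alpha}$ holds in part of the parameter range. In view of (i), the case of $\alpha=0$ and large $p$ is a natural one to examine.

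\end{document}
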